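\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\title{Finite-Time Singularities from the Jeans Instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

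\begin{abstract}
We study the three-dimensional Euler--Poisson equations for a polytropic gas on the expanding Einstein--de Sitter background. For every adiabatic exponent $\gamma>4/3$ we show that an irrotational classical solution, of any size and without symmetry, either decays to the homogeneous state or becomes singular in finite time. Every small irrotational perturbation that excites a growing Jeans mode is of the second kind. For $\gamma\le 2$, its lifespan is comparable to $\lambda^{-3/2}$, where $\lambda$ is the amplitude. We also prove that an isolated irrotational cloud with negative energy and $1<\gamma\le2$ loses regularity within $12\pi$ crossing times. The main tool is a nonlocal Raychaudhuri inequality in which the pressure appears without derivatives.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We consider a self-gravitating polytropic gas in an expanding Newtonian universe. In comoving coordinates $x\in\T^3=(\R/\Z)^3$, with the logarithm $\tau$ of the scale factor as time variable, it obeys
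\begin{equation}\label{eq:EP}
\begin{cases}
\partial_\tau\rho+\Div(\rho u)=0,\\
\partial_\tau u+u\cdot\nabla u+\frac12u+\ep(\tau)\nabla h(\rho)+\nabla\Phi=0,\\
\Delta\Phi=\rho-\bar\rho .
\end{cases}
\end{equation}
Here $\rho>0$ is the density, whose mean is $\bar\rho=\frac32$, $u$ is the peculiar velocity, and $\Phi$ is the gravitational potential, taken with zero mean. The pressure law enters through
\[
h(\rho)=\frac{\gamma}{\gamma-1}\rho^{\gamma-1},\qquad
\ep(\tau)=\kappa e^{-\beta\tau},\qquad \beta=3\gamma-4,\qquad\kappa>0 .
\]
Physical time is $t=e^{3\tau/2}$, and the homogeneous state $(\bar\rho,0)$ is the Einstein--de Sitter universe. The derivation is recalled in Section~\ref{sec:reform}.

System \eqref{eq:EP} is the basic fluid model for the formation of cosmic structure \cite{Peebles}. Its linearization goes back to Jeans \cite{Jeans} and Bonnor \cite{Bonnor}: gravity amplifies the waves that are longer than the Jeans length, while the shorter ones oscillate as sound. When $\gamma>4/3$ the comoving Jeans length tends to zero, so every wavelength is eventually unstable. Linear theory cannot say what happens once the density contrast is of order one. The lack of results on the fully nonlinear Jeans instability was pointed out by Rendall \cite{Rendall}, and it is the motivation for the recent works \cite{LiuShi,LiuPRD,LiuWave}. We address the following form of the problem.

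\begin{question}
\emph{Can pressure keep a gravitationally growing perturbation smooth for all time, or must a singularity form?}
\end{question}

Without pressure the answer is classical. The divergence of an irrotational velocity satisfies a Riccati inequality along each trajectory, known as Raychaudhuri's equation \cite{Raychaudhuri,BJ,ChaeTadmor}. With pressure, that equation acquires the term $\ep\Delta h(\rho)$. This term has no sign and is of top order, however small $\ep$ may be. Nor is there an energetic reason for collapse, since $\gamma>4/3$ is exactly the range in which pressure supports stable stars.

\subsection{Main results}
We answer the question for irrotational flows. This class is preserved by the evolution and contains all the growing modes of the linear theory. We first treat data of arbitrary size, then small perturbations, and finally a gas cloud in empty space.

\subsubsection{\textbf{Finite lifespan for bound perturbations}}
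The peculiar energy of a solution is $E=K+U-W$, where
\begin{equation}\label{eq:KUW}
K=\frac12\int_{\T^3}\rho|u|^2,\qquad
U=\frac{\ep}{\gamma-1}\int_{\T^3}(\rho^\gamma-\bar\rho^\gamma),\qquad
W=\frac12\int_{\T^3}|\nabla\Phi|^2 .
\end{equation}
These three quantities are nonnegative and vanish at the homogeneous state.

\begin{maintheorem}[\textbf{=Theorem~\ref{thm:main}}]\label{A}
Let $\gamma>4/3$. An irrotational $C^1$ solution of \eqref{eq:EP} whose energy is negative at some time has a finite lifespan. An irrotational $C^1$ solution that exists for all $\tau\ge0$ converges weakly to the homogeneous state, at an exponential rate in $\tau$.
\end{maintheorem}

Thus, no lasting structure forms in a smooth irrotational flow. The theorem assumes neither symmetry nor smallness, and it does not require the initial velocity to be compressive.

\begin{example}
Take $\rho=\bar\rho(1+\lambda\cos2\pi x_1)$ and $u=0$ at $\tau=0$. Then
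\[
E(0)=\frac{\bar\rho\lambda^2}{4}\Bigl(\kappa\gamma\bar\rho^{\gamma-1}-\frac{\bar\rho}{4\pi^2}\Bigr)+O(\lambda^3).
\]
The bracket is negative precisely when the wave is longer than the Jeans length. Negative energy is an open condition, so Theorem~\ref{A} also applies to all nearby irrotational data.
\end{example}

The proof rests on a version of Raychaudhuri's equation at a finite length scale $\ell$. We replace $-\Div u$ by a weighted mean $\psi_\ell$ of the infall velocity within distance $\ell$ of a particle. The weight is singular at the centre, and this allows the quadratic term in the equation for $\psi_\ell$ to dominate $\psi_\ell^2$ with no information on the density. The Laplacian of the enthalpy is replaced by a finite difference, whose mass average is bounded by the internal energy.

At a fixed scale, the resulting inequality shows that the energy of a long-lived solution is bounded below. The energy also decreases, so it must level off, and then $K$ and $U$ become negligible. Used at small scales, the inequality gives compactness of the gravitational field. The limit is a static pressureless density in $L^2$, and such a density is constant.

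\subsubsection{\textbf{Small perturbations and their lifespan}}
Consider data of the form
\begin{equation}\label{eq:data}
\rho|_{\tau=0}=\bar\rho(1+\lambda r),\qquad u|_{\tau=0}=\lambda\nabla\varphi,\qquad r,\varphi\in C^\infty(\T^3),\quad\int_{\T^3} r=0 .
\end{equation}
We call the profile $(r,\varphi)$ \emph{growing} if some Fourier mode of the corresponding linearized solution grows like $e^\tau=t^{2/3}$; see Definition~\ref{def:growing}. The remaining profiles form a closed subspace of infinite codimension.

\begin{maintheorem}[\textbf{=Theorem~\ref{thm:small}}]\label{B}
Let $\gamma>4/3$ and $\kappa>0$, and fix a growing profile. For all small $\lambda>0$, the solution with data \eqref{eq:data} becomes singular at a finite physical time $t_\lambda\ge c\lambda^{-3/2}$. If $\gamma\le2$, then also $t_\lambda\le C\lambda^{-3/2}$.
\end{maintheorem}

For $\gamma\le2$, the singularity therefore appears when the density contrast predicted by linear theory is of order one. The box need not exceed the Jeans length at the initial time.

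\subsubsection{\textbf{Isolated clouds}}
The same inequality applies to a gas of finite mass $M$ in $\R^3$, with gravitational constant $G$ and total energy $E$.

\begin{maintheorem}[\textbf{=Theorem~\ref{thm:cloud}}]\label{C}
Let $1<\gamma\le2$. If an irrotational classical solution of the Euler--Poisson equations in $\R^3$ has $E<0$, then its lifespan is at most
\[
12\pi\,\frac{GM^{5/2}}{(2|E|)^{3/2}} .
\]
\end{maintheorem}

The fraction is the usual crossing time of a bound system. The estimate does not depend on the shape of the cloud or on the constant in the pressure law.

\begin{remark}
Our argument does not identify the singularity, which could be a shock or a concentration of mass, for instance. It uses in an essential way that the flow is irrotational and isentropic. We make no claim about flows with vorticity or about the Einstein--Euler system.
\end{remark}

\subsection{Related works}
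Liu and Shi \cite{LiuShi} proved a nonlinear Jeans instability for a model equation that keeps one of the nonlinear terms. Liu \cite{LiuWave} obtained blow-up for a quasilinear wave equation that models \eqref{eq:EP}. For the full system with $\gamma=4/3$, he constructed in \cite{LiuPRD} collapsing solutions with spatially constant density and variable entropy. With a positive cosmological constant, small perturbations are instead global \cite{BRR}.

For the Einstein--Euler equations, the simulations of Fajman and Marshall \cite{FM} indicate a critical value of the polytropic index $n=1/(\gamma-1)$, with stability above it and shocks below it. Bernhardt, Fajman and Wyatt \cite{BFW} proved nonlinear stability of the Einstein--de Sitter universe on the side of large index. Theorems~\ref{A} and~\ref{B} establish singularity formation for all $n<3$ in the irrotational Newtonian problem. To our knowledge, this was not previously known for generic small perturbations without symmetry.

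For isolated clouds with pressure, Makino and Perthame \cite{MP} proved nonexistence of global regular solutions that are compactly supported and spherically symmetric; see also \cite{Yuen}. Criteria of a different kind, based on integral quantities such as the moment of inertia, appear in \cite{DXY,Wang}. Spherical collapse for $\gamma<4/3$ was constructed in \cite{GHJ,GHJS}. Without gravity, we mention the theorem of Sideris \cite{Sideris} and the recent small-data result \cite{KWYY}.

Several ingredients of our proof come from elsewhere. Integrating a Riccati inequality against a cutoff and over an invariant measure follows the argument of Hopf \cite{Hopf}. The algebra in Lemma~\ref{lem:ray} is close to the monotonicity computation of Lasry and Lions \cite{LL}, applied here to a solution and its translates. The energy identity is the Layzer--Irvine equation \cite{Layzer,Peebles}. The passage from linear to nonlinear growth in Section~\ref{sec:small} follows the scheme of Guo and Strauss \cite{GS}.

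\subsection*{Organization of the paper}
Section~\ref{sec:reform} derives \eqref{eq:EP} and its energy identity. Section~\ref{sec:ray} contains the nonlocal Raychaudhuri inequality. Theorems~\ref{A}, \ref{B} and \ref{C} are proved in Sections~\ref{sec:main}, \ref{sec:small} and \ref{sec:cloud}, respectively. Appendix~\ref{app} verifies conservation of energy in the whole space.

\section{Reformulation in comoving variables}\label{sec:reform}

In physical variables $(t,y)$, the Euler--Poisson equations are
\begin{equation}\label{eq:phys}
\partial_t\varrho+\Div(\varrho v)=0,\qquad
\partial_tv+v\cdot\nabla v+A\nabla h(\varrho)+\nabla\phi=0,\qquad
\Delta\phi=4\pi G\varrho ,
\end{equation}
where $A\varrho^\gamma$ is the pressure. Put $a=t^{2/3}$, $H=\frac{2}{3t}$, $x=y/a$ and $\tau=\log a$, and write
\[
\varrho=\frac{H^2}{4\pi G}\,\rho,\qquad v=Hy+aHu,\qquad \phi=\frac14H^2|y|^2+a^2H^2\Phi .
\]
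Since $H^2$ is a constant multiple of $a^{-3}$, this turns \eqref{eq:phys} into \eqref{eq:EP}, with $\kappa$ proportional to $A$. A change of the spatial period only changes $\kappa$.

\begin{definition}
A \emph{classical solution} of \eqref{eq:EP} on $[0,T)$, with $T\le\infty$, is a solution $(\rho,u)\in C^1([0,T)\times\T^3)$ with $\rho>0$ and $\int\rho=\bar\rho$. It is \emph{irrotational} if $\curl u=0$.
\end{definition}

The circulation along a material loop is a constant multiple of $e^{-\tau/2}$. Hence a solution is irrotational as soon as its initial velocity is.

In the unknowns $(\log\rho,u)$, the system is symmetrizable hyperbolic up to a nonlocal term of order $-1$. By the standard local theory \cite{Kato,Majda}, smooth data have a unique smooth solution on a maximal interval $[0,T)$. If $T<\infty$, then the $C^1$ norm of $(\log\rho,u)$ is unbounded as $\tau\uparrow T$. This is what we mean by a singularity.

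\begin{lemma}\label{lem:energy}
Every classical solution of \eqref{eq:EP} satisfies
\begin{equation}\label{eq:LI}
E'=-K-\beta U .
\end{equation}
In particular, $E$ is nonincreasing when $\gamma>4/3$.
\end{lemma}

\begin{proof}
We have $U\ge0$ by Jensen's inequality, and $W=-\frac12\int\rho\Phi$. Using the equations and integrating by parts,
\[
K'=-K-\int\rho u\cdot\nabla(\ep h+\Phi),\qquad
U'=-\beta U+\ep\int\rho u\cdot\nabla h,\qquad
W'=-\int\rho u\cdot\nabla\Phi .
\]
Combining these three identities gives \eqref{eq:LI}.
\end{proof}

\section{A nonlocal Raychaudhuri inequality}\label{sec:ray}

In this section the spatial domain is $\R^3$ or $\T^3$, and functions on $\T^3$ are viewed as periodic functions on $\R^3$. We consider an irrotational $C^1$ solution of
\begin{equation}\label{eq:general}
\partial_t\rho+\Div(\rho u)=0,\qquad \partial_tu+u\cdot\nabla u+\nu u+\nabla P=0,\qquad\rho\ge0,
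\end{equation}
of finite mass $M$, where $\nu$ is a constant. We assume that $P$ and $\nabla P$ are continuous, and that $P$ and $\nabla u$ are bounded on compact time intervals. No relation between $P$ and $\rho$ is needed yet.

Define two kernels supported in the unit ball,
\[
\eta(z)=\frac{3}{8\pi}|z|^{-3/2},\qquad k(z)=-\bigl(1-|z|^{3/2}\bigr)\frac{z}{4\pi|z|^3},\qquad 0<|z|<1 .
\]
For $\ell>0$, set
\[
\eta_\ell=\ell^{-3}\eta(\cdot/\ell),\qquad k_\ell=\ell^{-2}k(\cdot/\ell),\qquad \cL_\ell f=f-\eta_\ell*f .
\]
The aim of the section is the following necessary condition for the existence of a solution on a time interval.

\begin{proposition}\label{prop:key}
Suppose that the solution exists on $[t_1,t_2]$. For every $\ell>0$ and every $\chi\in C^1([t_1,t_2])$ that vanishes at both endpoints,
\begin{equation}\label{eq:key}
-\int_{t_1}^{t_2}\chi^2\int\rho\,\cL_\ell P\dd x\dd t\le\frac{M\ell^2}{2}\int_{t_1}^{t_2}\bigl(4(\chi')^2+\nu^2\chi^2\bigr)\dd t .
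\end{equation}
\end{proposition}

\subsection{The kernels}
The integral of $\eta$ over $\{|z|<s\}$ is $s^{3/2}$ for $s\le1$, so $\eta$ is a probability density. The flux of $k$ through $\{|z|=s\}$ is $s^{3/2}-1$. Therefore $\Div k_\ell=\eta_\ell-\delta_0$ in the sense of distributions, which means that
\begin{equation}\label{eq:rep}
\int k_\ell(z)\cdot\nabla f(x+z)\dd z=\cL_\ell f(x)\qquad\text{for all }f\in C^1 .
\end{equation}
Integration in polar coordinates gives
\begin{equation}\label{eq:kernel}
\int_{|z|<\ell}\frac{|k_\ell|^2}{\eta_\ell}\dd z=\frac23\ell^2\int_0^1\frac{(1-s^{3/2})^2}{\sqrt s}\dd s=\frac67\ell^2,
\qquad
\int\frac{\eta_\ell(z)}{|z|}\dd z=\frac3\ell .
\end{equation}
The exponent $3/2$ in the definition of $\eta$ is chosen to make both integrals finite. The first one would diverge for a bounded kernel.

\subsection{The mean infall velocity}
Set
\[
\psi_\ell(t,x)=\int k_\ell(z)\cdot u(t,x+z)\dd z,\qquad
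Q_\ell(t,x)=\int\eta_\ell(z)\,|u(t,x+z)-u(t,x)|^2\dd z .
\]
Since $k_\ell$ is integrable and compactly supported, $\psi_\ell$ is of class $C^1$.

\begin{lemma}\label{lem:ray}
At every point,
\begin{equation}\label{eq:ray}
(\partial_t+u\cdot\nabla+\nu)\psi_\ell=\frac12Q_\ell-\cL_\ell P\ \ge\ \frac{\psi_\ell^2}{2\ell^2}-\cL_\ell P .
\end{equation}
\end{lemma}

\begin{proof}
As $\curl u=0$, the velocity equation reads $\partial_tu+\nu u=-\nabla(\frac12|u|^2+P)$. By \eqref{eq:rep},
\[
\partial_t\psi_\ell+\nu\psi_\ell=-\cL_\ell\Bigl(\frac12|u|^2+P\Bigr).
\]
Also $\partial_ju=\nabla u_j$, so \eqref{eq:rep} gives $\nabla\psi_\ell=\cL_\ell u$. The equality in \eqref{eq:ray} now follows from
\[
u\cdot\cL_\ell u-\frac12\cL_\ell|u|^2=\frac12\Bigl(|u|^2-2u\cdot(\eta_\ell*u)+\eta_\ell*|u|^2\Bigr)=\frac12Q_\ell .
\]
Because $k_\ell$ is odd, we may replace $u(t,x+z)$ by $u(t,x+z)-u(t,x)$ in the definition of $\psi_\ell$. The Cauchy--Schwarz inequality and \eqref{eq:kernel} then give $\psi_\ell^2\le\ell^2Q_\ell$.
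\end{proof}

\begin{remark}
For smooth functions, $14\ell^{-2}\cL_\ell\to-\Delta$ and $14\ell^{-2}\psi_\ell\to-\Div u$ as $\ell\to0$. In this limit, the equality in \eqref{eq:ray} becomes Raychaudhuri's equation.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $X(t,b)$ be the flow of $u$ with $X(t_1,b)=b$. Fix $b$, and put $\psi(t)=\psi_\ell(t,X(t,b))$. We multiply \eqref{eq:ray} by $\chi^2$, integrate by parts in time and complete the square:
\begin{align*}
-\int_{t_1}^{t_2}\chi^2(\cL_\ell P)(t,X(t,b))\dd t
&\le\int_{t_1}^{t_2}\Bigl((\nu\chi-2\chi')\chi\psi-\frac{\chi^2\psi^2}{2\ell^2}\Bigr)\dd t\\
&\le\frac{\ell^2}{2}\int_{t_1}^{t_2}(\nu\chi-2\chi')^2\dd t
=\frac{\ell^2}{2}\int_{t_1}^{t_2}\bigl(4(\chi')^2+\nu^2\chi^2\bigr)\dd t .
\end{align*}
Now integrate against $\rho(t_1,b)\dd b$. The flow pushes this measure forward to $\rho(t,x)\dd x$, and \eqref{eq:key} follows.
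\end{proof}

\section{Finite lifespan in the expanding universe}\label{sec:main}

We now return to \eqref{eq:EP}. Throughout this section $\gamma>4/3$, and $b=\min\{1,\beta\}>0$. Unless stated otherwise, constants depend only on $\gamma$ and $\kappa$.

\begin{theorem}\label{thm:main}
Let $(\rho,u)$ be an irrotational classical solution of \eqref{eq:EP} on $[0,T)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $E(\tau_0)<0$ for some $\tau_0\in[0,T)$, then $T<\infty$.
\item If $\gamma\le2$ and $E(\tau_0)\le-e_0<0$, then $T\le\tau_0+T_0$, where $T_0$ depends only on $\gamma$, $\kappa$ and $e_0$.
\item If $T=\infty$, then $E\ge0$ at all times. Moreover, for all $\tau\ge0$ and $f\in C^1(\T^3)$,
\[
\int_\tau^\infty(K+U+W)\le CE(0)e^{-b\tau},\qquad
\Bigl|\int_{\T^3}f\,(\rho(\tau)-\bar\rho)\Bigr|\le C\sqrt{E(0)}\,e^{-b\tau/2}\|\nabla f\|_{L^\infty}.
\]
\end{enumerate}
\end{theorem}

The proof is completed in Subsection~\ref{ss:proof}. We write $\hat\rho(\xi)$, $\xi\in2\pi\Z^3$, for the Fourier coefficients of $\rho$, and $\hat\eta(\zeta)=\int\eta(z)\cos(\zeta\cdot z)\dd z$. Define
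\begin{equation}\label{eq:Gell}
\Gamma_\ell=-\int_{\T^3}\rho\,\cL_\ell\Phi=\sum_{\xi\ne0}\bigl(1-\hat\eta(\ell\xi)\bigr)\frac{|\hat\rho(\xi)|^2}{|\xi|^2}.
\end{equation}
Fix $\chi(s)=\sqrt2\sin\pi s$, so that $\int_0^1\chi^2=1$. For a function $f$ of time, let
\[
\langle f\rangle_\sigma=\int_0^1\chi(s)^2f(\sigma+s)\dd s .
\]

\begin{lemma}\label{lem:window}
If $0\le\sigma<T-1$, then for every $\ell>0$,
\begin{equation}\label{eq:window}
\langle\Gamma_\ell\rangle_\sigma\le C\ell^2+\gamma\langle U\rangle_\sigma+C\ep(\sigma).
\end{equation}
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:key} on $[\sigma,\sigma+1]$ with $\nu=\frac12$, $M=\bar\rho$ and $P=\ep h(\rho)+\Phi$. Since $\eta_\ell*h(\rho)\ge0$, the pressure contributes at most
\[
\ep\int\rho\,\cL_\ell h(\rho)\le\ep\int\rho\,h(\rho)=\gamma U+\frac{\gamma}{\gamma-1}\bar\rho^\gamma\ep .\qedhere
\]
\end{proof}

\subsection{A lower bound for the energy}

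\begin{lemma}\label{lem:lower}
If $\gamma\le2$, there is a constant $C_1$ such that $E(\sigma)\ge-C_1$ whenever $0\le\sigma<T-1$. If $\gamma>2$ and $T=\infty$, then $E$ is bounded below on $[0,\infty)$.
\end{lemma}

\begin{proof}
Write $\Phi=-\mathcal G*\rho$, where $\mathcal G$ is the mean-zero Green function of $-\Delta$ on $\T^3$. We have $\mathcal G\in L^{7/3}(\T^3)$ and $\eta\in L^{7/4}(\R^3)$, so $\eta*\mathcal G$ is bounded. It follows that
\[
\Gamma_1=2W-\int\rho\,(\eta*\mathcal G*\rho)\ge2W-C .
\]
Put $F=-E$, which is nondecreasing. Since $2W-\gamma U=2F+2K+(2-\gamma)U$, estimate \eqref{eq:window} with $\ell=1$ yields
\begin{equation}\label{eq:Fbound}
\langle 2F+(2-\gamma)U\rangle_\sigma\le C_2 .
\end{equation}
For $\gamma\le2$ this gives $F(\sigma)\le\langle F\rangle_\sigma\le C_2/2$, as claimed.

Let $\gamma>2$ and $T=\infty$. By \eqref{eq:LI}, $(\gamma-2)U\le\frac{\gamma-2}{3\gamma-4}F'\le\frac13F'$. Thus \eqref{eq:Fbound} implies
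\[
\frac{\dd}{\dd\sigma}\langle F\rangle_\sigma\ge6\Bigl(\langle F\rangle_\sigma-\frac{C_2}{2}\Bigr).
\]
If $F$ were unbounded, $\langle F\rangle_\sigma$ would grow at least like $e^{6\sigma}$. We show that $F\le Ce^{2\tau}$, which rules this out.

Let $m=\|\rho\|_{L^\gamma}\ge\bar\rho$. By the Sobolev inequality and interpolation,
\[
W\le C\|\rho\|_{L^{6/5}}^2\le C\|\rho\|_{L^1}^{4/3}\|\rho\|_{L^2}^{2/3}\le Cm^{2/3}.
\]
At any time when $F\ge0$ we have $U\le W$, and hence $\ep m^\gamma\le Cm^{2/3}$. At such a time,
\[
F\le W\le Cm^{2/3}\le C\ep^{-2/(3\gamma-2)}\le Ce^{2\tau}.\qedhere
\]
\end{proof}

\subsection{The energy cannot level off at a negative value}

\begin{proposition}\label{prop:plateau}
Let $e_0>0$. There is no sequence of irrotational classical solutions $(\rho_n,u_n)$ of \eqref{eq:EP}, with times $\sigma_n\to\infty$, such that the $n$-th solution exists beyond $\sigma_n+1$ and
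\[
E_n(\sigma_n)\le-e_0,\qquad E_n(\sigma_n)-E_n(\sigma_n+1)\to0 .
\]
\end{proposition}

\begin{proof}
Suppose that such a sequence exists. Translate time so that the $n$-th interval becomes $[0,1]$, and write $\langle\cdot\rangle=\langle\cdot\rangle_0$. The translated coefficients $\ep_n$ tend to zero uniformly. By \eqref{eq:LI},
\begin{equation}\label{eq:vanish}
\int_0^1(K_n+U_n)\to0,\qquad\text{and hence}\qquad \int_0^1\!\!\int_{\T^3}\ep_n\rho_n^\gamma\to0 .
\end{equation}
On the other hand, $W_n\ge-E_n\ge e_0$ on $[0,1]$.

\smallskip
\noindent\underline{Step 1: the limit density is independent of time.}
Along a subsequence, $\rho_n(0)$ converges weakly to a nonnegative measure $\mu$ of mass $\bar\rho$. For $\tau\in[0,1]$, the continuity equation gives
\[
|\hat\rho_n(\tau,\xi)-\hat\rho_n(0,\xi)|\le|\xi|\int_0^1\!\!\int_{\T^3}\rho_n|u_n|\le|\xi|\Bigl(2\bar\rho\int_0^1K_n\Bigr)^{1/2}.
\]
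So $\hat\rho_n(\cdot,\xi)\to\hat\mu(\xi)$ uniformly on $[0,1]$, for each fixed $\xi$.

\smallskip
\noindent\underline{Step 2: the gravitational fields converge strongly.}
The function $1-\hat\eta$ is continuous and positive away from the origin. It tends to $1$ at infinity and has a nondegenerate minimum at the origin. Hence
\[
1-\hat\eta(\zeta)\ge c\min\{|\zeta|^2,1\}.
\]
We insert this in \eqref{eq:Gell}, and use \eqref{eq:window} and \eqref{eq:vanish}. For every fixed $\ell>0$, we obtain
\begin{equation}\label{eq:freq}
\limsup_{n\to\infty}\Biggl(\ell^2\sum_{0<|\xi|\le1/\ell}\bigl\langle|\hat\rho_n(\xi)|^2\bigr\rangle+\sum_{|\xi|>1/\ell}\frac{\bigl\langle|\hat\rho_n(\xi)|^2\bigr\rangle}{|\xi|^2}\Biggr)\le C\ell^2,
\end{equation}
with $C$ independent of $\ell$.

The first sum and Step 1 show that $\sum_{0<|\xi|\le1/\ell}|\hat\mu(\xi)|^2\le C$ for all $\ell$. Thus $\mu\in L^2(\T^3)$. Let $\Phi_\infty\in H^2(\T^3)$ solve $\Delta\Phi_\infty=\mu-\bar\rho$. The second sum controls the high frequencies of $\nabla\Phi_n$, and Step 1 gives convergence of the finitely many low ones. Letting $n\to\infty$ and then $\ell\to0$, we find
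\begin{equation}\label{eq:strong}
\bigl\langle\|\nabla\Phi_n-\nabla\Phi_\infty\|_{L^2}^2\bigr\rangle\to0 .
\end{equation}
In particular,
\begin{equation}\label{eq:nontrivial}
\frac12\int_{\T^3}|\nabla\Phi_\infty|^2\ge e_0 .
\end{equation}

\smallskip
\noindent\underline{Step 3: the limit is a pressureless equilibrium.}
For $\Psi\in H^2(\T^3)$ we have the identity
\[
(\bar\rho+\Delta\Psi)\nabla\Psi=\bar\rho\nabla\Psi+\Div\Bigl(\nabla\Psi\otimes\nabla\Psi-\frac12|\nabla\Psi|^2\,\mathrm{Id}\Bigr).
\]
Together with \eqref{eq:strong}, it shows that $\rho_n\nabla\Phi_n\to\mu\nabla\Phi_\infty$ in the sense of distributions on $(0,1)\times\T^3$. The momentum equation is
\[
\partial_\tau(\rho_nu_n)+\Div(\rho_nu_n\otimes u_n)+\frac12\rho_nu_n+\nabla(\ep_n\rho_n^\gamma)=-\rho_n\nabla\Phi_n .
\]
By \eqref{eq:vanish}, its left side tends to zero in the sense of distributions. Therefore $\mu\nabla\Phi_\infty=0$ almost everywhere.

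The gradient of an $H^1$ function vanishes almost everywhere on the zero set of that function. We apply this to the components of $\nabla\Phi_\infty$, and get $\Delta\Phi_\infty=0$ almost everywhere on $\{\mu>0\}$. So $\mu$ takes only the values $0$ and $\bar\rho$. Its mean is $\bar\rho$, and hence $\mu\equiv\bar\rho$. This contradicts \eqref{eq:nontrivial}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:proof}
\begin{proof}[Proof of \textup{(i)}]
Suppose that $T=\infty$. By Lemmas~\ref{lem:energy} and~\ref{lem:lower}, $E$ decreases to a finite negative limit. This contradicts Proposition~\ref{prop:plateau}, applied to the same solution with $\sigma_n=n$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Suppose that no such $T_0$ exists. Then there are solutions with $E_n(\tau_n)\le-e_0$ that exist beyond the time $\tau_n+2n+1$. By Lemma~\ref{lem:lower}, the nonincreasing function $E_n$ takes values in $[-C_1,-e_0]$ on $[\tau_n+n,\tau_n+2n]$. On one of the $n$ consecutive unit subintervals, it drops by at most $C_1/n$. This contradicts Proposition~\ref{prop:plateau}.
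\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
By (i), $E\ge0$, that is, $W\le K+U$. Identity \eqref{eq:LI} gives $E'\le-b(K+U)\le-bE$. Consequently,
\[
\int_\tau^\infty(K+U)\le\frac{E(\tau)}{b}\le\frac{E(0)}{b}e^{-b\tau},
\]
which proves the first estimate. For the second, the continuity equation gives
\[
\Bigl|\frac{\dd}{\dd\tau}\int f\rho\Bigr|\le\|\nabla f\|_{L^\infty}\sqrt{2\bar\rho K},
\qquad\text{while}\qquad
\int_\tau^\infty\sqrt K\le\sum_{j\ge0}\Bigl(\int_{\tau+j}^{\tau+j+1}K\Bigr)^{1/2}\le C\sqrt{E(0)}\,e^{-b\tau/2}.
\]
Hence $\int f(\rho-\bar\rho)$ converges at the stated rate. The limit is zero, because $|\int f(\rho-\bar\rho)|\le\|\nabla f\|_{L^2}\sqrt{2W}$ and $W$ is integrable in time.
\end{proof}

\section{The lifespan of small perturbations}\label{sec:small}

Let $\gamma>4/3$ and $c_0=\gamma\bar\rho^{\gamma-1}$. Linearize \eqref{eq:EP} at $(\bar\rho,0)$ with the profile in \eqref{eq:data}. The $\xi$-th Fourier coefficient of the density contrast then solves
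\begin{equation}\label{eq:mode}
y_\xi''+\frac12y_\xi'=\Bigl(\frac32-c_0\ep(\tau)|\xi|^2\Bigr)y_\xi,\qquad y_\xi(0)=\hat r(\xi),\quad y_\xi'(0)=|\xi|^2\hat\varphi(\xi).
\end{equation}
For $\ep=0$ the characteristic roots are $1$ and $-\frac32$. Since $\ep$ is integrable, Levinson's theorem \cite[Chapter~3, Theorem~8.1]{CL} provides two independent solutions for which $(y,y')$ is asymptotic to $e^{\tau}(1,1)$ and to $e^{-3\tau/2}(1,-\frac32)$, respectively. Thus the limit
\[
g_\xi=\lim_{\tau\to\infty}e^{-\tau}y_\xi(\tau)=\lim_{\tau\to\infty}e^{-\tau}y_\xi'(\tau)
\]
exists. For each $\xi\ne0$, it is a nonzero linear function of $(\hat r(\xi),\hat\varphi(\xi))$.

\begin{definition}\label{def:growing}
The profile $(r,\varphi)$ is \emph{growing} if $g_\xi\ne0$ for some $\xi\ne0$.
\end{definition}

\begin{theorem}\label{thm:small}
Fix a growing profile, and let $[0,T_\lambda)$ be the maximal interval of existence of the smooth solution with data \eqref{eq:data}. There are $\lambda_0,C>0$ such that
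\[
\log\frac1\lambda-C\le T_\lambda<\infty\qquad\text{for }0<\lambda<\lambda_0 .
\]
If $\gamma\le2$, then also $T_\lambda\le\log\frac1\lambda+C$.
\end{theorem}

Theorem~\ref{B} follows on setting $t_\lambda=e^{3T_\lambda/2}$. In this section constants may depend on $\gamma$, $\kappa$ and the profile, but not on $\lambda$ or $\tau$.

\subsection{Energy estimates with the linear growth rate}
Put
\[
q=\log(\rho/\bar\rho),\qquad \theta=-\Div u,\qquad c(q)=c_0e^{(\gamma-1)q},\qquad D=\partial_\tau+u\cdot\nabla .
\]
The continuity equation and the divergence of the velocity equation become
\begin{equation}\label{eq:qtheta}
Dq=\theta,\qquad D\theta+\frac12\theta=\frac32(e^q-1)+\ep\Div\bigl(c(q)\nabla q\bigr)+\tr\bigl((\nabla u)^2\bigr).
\end{equation}
The velocity remains irrotational with zero mean, so $\|u\|_{H^4}\le C\|\theta\|_{H^3}$. Writing $q_\alpha=\partial^\alpha q$ and $\theta_\alpha=\partial^\alpha\theta$, define
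\[
N=\sum_{|\alpha|\le3}\int_{\T^3}\Bigl(\theta_\alpha^2+\frac32q_\alpha^2+\ep\,c(q)|\nabla q_\alpha|^2\Bigr).
\]

\begin{lemma}\label{lem:N}
There is $\delta_0>0$ such that, for small $\lambda$, the solution exists as long as $\lambda e^\tau\le\delta_0$. On that interval, $N(\tau)\le\min\{1,C\lambda^2e^{2\tau}\}$.
\end{lemma}

\begin{proof}
Suppose that $N\le1$. Then $q$ is bounded, so $c(q)$ is bounded above and below, and
\[
\|q\|_{H^3}+\sqrt\ep\,\|q\|_{H^4}+\|u\|_{H^4}\le C\sqrt N .
\]
Differentiating \eqref{eq:qtheta}, we get
\[
Dq_\alpha=\theta_\alpha+R_1,\qquad
D\theta_\alpha+\frac12\theta_\alpha=\frac32q_\alpha+\ep\Div(c\nabla q_\alpha)+R_2,
\]
where $R_1=-[\partial^\alpha,u\cdot\nabla]q$ and
\[
R_2=-[\partial^\alpha,u\cdot\nabla]\theta+\partial^\alpha\Bigl(\tr\bigl((\nabla u)^2\bigr)+\frac32(e^q-1-q)\Bigr)+\ep\Div\bigl([\partial^\alpha,c]\nabla q\bigr).
\]
We use the product bound $\|\partial^{\alpha'}f\,\partial^{\alpha''}g\|_{L^2}\le C\|f\|_{H^3}\|g\|_{H^3}$ for $|\alpha'|+|\alpha''|\le3$, together with the Moser estimate $\|\nabla c(q)\|_{H^3}\le C\|q\|_{H^4}$. They give
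\begin{gather*}
\|R_1\|_{L^2}\le C\|u\|_{H^4}\|q\|_{H^3},\qquad
\|\nabla R_1\|_{L^2}\le C\|u\|_{H^4}\|q\|_{H^4},\\
\|R_2\|_{L^2}\le C\bigl(\|u\|_{H^4}^2+\|q\|_{H^3}^2+\ep\|q\|_{H^4}^2\bigr).
\end{gather*}
So $R_1$, $\sqrt\ep\,\nabla R_1$ and $R_2$ are all $O(N)$ in $L^2$.

We now differentiate $N$. The two terms $\pm\int\ep c\nabla q_\alpha\cdot\nabla\theta_\alpha$ cancel, and the term containing $\ep'$ is nonpositive. The terms containing $\nabla u$, or $Dc=(\gamma-1)c\theta$, are $O(N^{3/2})$. Using $3q_\alpha\theta_\alpha\le\frac32(q_\alpha^2+\theta_\alpha^2)$, we arrive at
\[
\frac12N'\le\sum_{|\alpha|\le3}\int\Bigl(-\frac12\theta_\alpha^2+3q_\alpha\theta_\alpha\Bigr)+CN^{3/2}\le N+CN^{3/2}.
\]
Thus $m=e^{-\tau}\sqrt N$ satisfies $m'\le Ce^\tau m^2$, with $m(0)\le C_0\lambda$. If $\delta_0$ is small, a continuity argument gives $m\le2C_0\lambda$ and $N\le1$ as long as $\lambda e^\tau\le\delta_0$. On this bounded time interval $\ep$ has a positive lower bound. Hence $(q,u)$ stays bounded in $H^4$, and the solution continues.
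\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}
\begin{proof}
The lower bound for $T_\lambda$ is contained in Lemma~\ref{lem:N}. We show that the energy falls below a fixed negative level within the time covered by that lemma.

Choose $\xi\ne0$ with $g_\xi\ne0$. By \eqref{eq:qtheta}, the pair $(\hat q(\xi),\hat\theta(\xi))$ solves the first-order form of \eqref{eq:mode} with a source of size $O(N)$. Its initial value is $\lambda(y_\xi(0),y_\xi'(0))+O(\lambda^2)$. Since $\ep$ is integrable, Gronwall's inequality bounds the propagator of \eqref{eq:mode} from time $s$ to time $\tau\ge s$ by $Ce^{\tau-s}$. Duhamel's formula and Lemma~\ref{lem:N} therefore give
\[
|\hat\theta(\tau,\xi)-\lambda y_\xi'(\tau)|\le C_3\lambda^2e^{2\tau}\qquad\text{while }\lambda e^\tau\le\delta_0 .
\]

Fix $\delta=\min\{\delta_0,|g_\xi|/(4C_3)\}$, and let $\tau_*=\log(\delta/\lambda)$. For small $\lambda$, we have $|y_\xi'|\ge\frac12|g_\xi|e^\tau$ on $[\tau_*-1,\tau_*]$. On this interval,
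\[
|\xi|\,\|u\|_{L^2}\ge|\hat\theta(\xi)|\ge\frac14|g_\xi|\lambda e^\tau\ge\frac{|g_\xi|\delta}{4e}.
\]
The density is bounded below there because $N\le1$. So $K\ge2e_0$ on $[\tau_*-1,\tau_*]$, for some $e_0>0$ independent of $\lambda$.

Since $r$ has zero mean, $E(0)\le C\lambda^2$. Identity \eqref{eq:LI} now yields
\[
E(\tau_*)\le C\lambda^2-2e_0\le-e_0
\]
for small $\lambda$. By Theorem~\ref{thm:main}(i), $T_\lambda<\infty$. If $\gamma\le2$, Theorem~\ref{thm:main}(ii) gives $T_\lambda\le\tau_*+T_0$.
\end{proof}

\section{Finite lifespan of bound clouds}\label{sec:cloud}

Finally, let $1<\gamma\le2$ and $A>0$, and consider on $\R^3$ the system
\begin{equation}\label{eq:cloud}
\partial_t\rho+\Div(\rho u)=0,\qquad
\partial_tu+u\cdot\nabla u+A\nabla h(\rho)+\nabla\Phi=0,\qquad
\Phi=-G|x|^{-1}*\rho .
\end{equation}

\begin{definition}\label{def:cloud}
A \emph{classical solution} of \eqref{eq:cloud} on $[0,T)$ is a pair $(\rho,u)$, with $\rho\ge0$, that has the following properties.
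\begin{enumerate}[label=(\alph*)]
\item The functions $h(\rho)$ and $u$ are $C^1$, and the equations hold on all of $[0,T)\times\R^3$.
\item The functions $h(\rho)$, $\nabla h(\rho)$ and $\nabla u$ are bounded on compact time intervals.
\item The initial mass $M$ and the initial kinetic energy are finite.
\end{enumerate}
\end{definition}

Since $\gamma\le2$, the density is then $C^1$. The definition allows densities that are everywhere positive, as well as the regular solutions with vacuum constructed by Makino \cite{Makino}; see also \cite{Gamblin}. It excludes a star with a physical vacuum boundary, where $h(\rho)$ is not $C^1$. The energy $E=K+U-W$, now with
\[
K=\frac12\int\rho|u|^2,\qquad U=\frac{A}{\gamma-1}\int\rho^\gamma,\qquad W=-\frac12\int\rho\Phi,
\]
is conserved by Lemma~\ref{lem:cons}. By Kelvin's theorem, irrotational data remain irrotational.

\begin{theorem}\label{thm:cloud}
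Let $(\rho,u)$ be an irrotational classical solution of \eqref{eq:cloud} on $[0,T)$ with $E<0$. Then
\[
T\le3\sqrt2\,\pi\,\frac{GM^{5/2}}{|E|^{3/2}} .
\]
\end{theorem}

\begin{proof}
Let $P=Ah(\rho)+\Phi$. By Newton's theorem and \eqref{eq:kernel},
\[
(\eta_\ell*|\cdot|^{-1})(x)=\int\frac{\eta_\ell(z)}{\max\{|x|,|z|\}}\dd z\le\frac3\ell .
\]
Hence $\eta_\ell*\Phi\ge-3GM/\ell$. Using also $\eta_\ell*h(\rho)\ge0$ and $\gamma\le2$, we find
\[
-\int\rho\,\cL_\ell P\ \ge\ 2W-\gamma U-\frac{3GM^2}{\ell}\ \ge\ 2|E|-\frac{3GM^2}{\ell}.
\]
Choose $\ell=3GM^2/|E|$, so that the right side equals $|E|$.

For $0<T'<T$, apply Proposition~\ref{prop:key} on $[0,T']$ with $\nu=0$ and $\chi(t)=\sin(\pi t/T')$. This gives
\[
|E|\le\frac{2\pi^2M\ell^2}{(T')^2},\qquad\text{that is,}\qquad (T')^2\le\frac{18\pi^2G^2M^5}{|E|^3}.
\]
Letting $T'\uparrow T$ finishes the proof.
\end{proof}

\begin{remark}
Some restriction on the data is necessary, since dilute expanding clouds exist globally for a range of exponents $\gamma$ \cite{BDDN}. If vacuum is present, the theorem does not exclude a loss of regularity located in the vacuum region. This issue does not arise when the initial density is positive.
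\end{remark}

\appendix

\section{Conservation of energy in the whole space}\label{app}

\begin{lemma}\label{lem:cons}
The energy of a classical solution of \eqref{eq:cloud} is finite and constant in time.
\end{lemma}

\begin{proof}
We work on a compact time interval. Since $\nabla u$ is bounded, the flow $X$ of $u$ consists of $C^1$ diffeomorphisms of $\R^3$. It pushes the initial density $\rho_0$ forward to $\rho$. Thus $\rho$ is bounded in $L^1\cap L^\infty$, and $\Phi$ and $\nabla\Phi$ are bounded and continuous. The acceleration of the particles is therefore bounded, which keeps $K$ finite.

In Lagrangian variables,
\[
K=\frac12\int\rho_0|\partial_tX|^2,\qquad
U=\frac{A}{\gamma-1}\int\rho_0\,\rho^{\gamma-1}\circ X,\qquad
W=\frac G2\iint\frac{\rho_0(b)\rho_0(b')}{|X(b)-X(b')|}\dd b\dd b' .
\]
We may differentiate under each integral sign. For $U$ and $W$, this is because the logarithmic time derivative of the integrand is bounded by $C\|\nabla u\|_{L^\infty}$. The result is
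\[
K'=-\int\rho u\cdot\nabla(Ah+\Phi),\qquad
U'=-A\int\rho^\gamma\Div u,\qquad
W'=-\int\rho u\cdot\nabla\Phi .
\]
Finally, $\rho u\in L^1$ and $\nabla\rho^\gamma=\rho\nabla h$, so $\rho^\gamma u\in W^{1,1}(\R^3)$. Integrating by parts gives $U'=A\int\rho u\cdot\nabla h$, and hence $E'=0$.
\end{proof}

\end{document}
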